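\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\O}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Quantitative density of polyharmonic functions]{Quantitative density of polyharmonic functions on symmetric tensor fields and applications to inverse problems}
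\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a stability estimate for the density of products of solutions of $\Delta^kv=0$ whose Dirichlet data are supported in arbitrarily small open subsets of the boundary. Such products determine symmetric tensor fields of class $C^s$ with modulus of continuity $|\log\ve|^{-s}$ in the interior, which is optimal even for full data. A single logarithmic estimate holds up to the boundary. The results cover all $k\ge1$, all dimensions $n\geq2$, and the exact range of tensor orders: up to $2k-1$ for three or more factors and up to $2k-2$ for two. Each factor may have its own boundary set, provided that two of the sets meet. As an application, we recover nonlinear tensorial perturbations of $(-\Delta)^k$ from Dirichlet and Neumann data on two arbitrary, possibly disjoint, open sets. For uniqueness, $n+1$ fixed averages of the Neumann data suffice, and $n$ never do.
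\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $\O\subset\R^n$, $n\ge2$, be bounded, open and connected, with smooth boundary. Fix an integer $k\ge1$, and call $v$ \emph{polyharmonic} if $\Delta^kv=0$. A \emph{patch} is a nonempty open subset $\Sigma$ of $\p\O$. Writing $\gamma v=(\p_\nu^jv|_{\p\O})_{0\le j<k}$ for the Dirichlet data, we put
\[
\Ec(\Sigma):=\{v\in C^\infty(\overline\O):\ \Delta^kv=0\text{ in }\O,\ \gamma v\in C_c^\infty(\Sigma)^k\}.
\]
Agrawal, Bhattacharyya and Kumar \cite{ABK} showed that, for $k=2$, products of three or more functions from $\Ec(\Sigma)$ detect every smooth symmetric tensor field of order at most three. In this article we determine how well they do so.

We begin with a special case. Let $k=2$, and let $A^{(3)}$ be a symmetric $3$-tensor field in the unit ball of $C^1(\overline\O)$. Suppose that
\[
\Big|\int_\O\sum_{i_1,i_2,i_3}A^{(3)}_{i_1i_2i_3}\big(v_2\,\p_{i_1}\p_{i_2}\p_{i_3}v_1+v_1\,\p_{i_1}\p_{i_2}\p_{i_3}v_2\big)v_0\,dx\Big|\le\ve
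\]
for all $v_1,v_2\in\Ec(\Sigma)$ and $v_0\in\Ec(\Sigma')$ of unit $C^4$ norm, where $\Sigma$ and $\Sigma'$ are any two patches. We prove that $|A^{(3)}|\le C|\log\ve|^{-1}$ on compact subsets of $\O$. No better rate is possible, even if $\Sigma=\Sigma'=\p\O$.

For the general statement, we identify a collection of complex symmetric tensor fields $A^{(0)},\dots,A^{(r)}$ with the operator
\[
A=\sum_{l=0}^r\sum_{i_1,\dots,i_l=1}^nA^{(l)}_{i_1\dots i_l}(x)\,\p_{i_1}\cdots\p_{i_l}=\sum_{|\alpha|\le r}a_\alpha(x)\p^\alpha .
\]
We write $|A(x)|=\max_\alpha|a_\alpha(x)|$, and a norm of an operator always means the largest norm of a coefficient. Let $m\ge1$ and let $S$ be a nonempty proper subset of $\{0,\dots,m\}$. Define
\[
\Ac_S(v_0,\dots,v_m):=\sum_{j\in S}(Av_j)\prod_{i\ne j}v_i .
\]
We fix an integer $L\ge2k$ and patches $\Sigma_0,\dots,\Sigma_m$, and we assume that
\begin{equation}\label{range}
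\Sigma_i\cap\Sigma_j\neq\emptyset\ \text{ for some }i\ne j,\qquad
r=\begin{cases}2k-1&\text{if }m\ge2,\\ 2k-2&\text{if }m=1.\end{cases}
\end{equation}

\begin{theorem}\label{T1}
There is $\kappa=\kappa(n,k)>0$ with the following property. Assume \eqref{range}. Let $s>0$, $\|A\|_{C^s(\overline\O)}\le1$ and $0<\ve\le1/e$, and suppose that
\begin{equation}\label{data}
\Big|\int_\O\Ac_S(v_0,\dots,v_m)\,dx\Big|\le\ve\prod_{j=0}^m\|v_j\|_{C^L(\overline\O)}\qquad\text{for all }v_j\in\Ec(\Sigma_j).
\end{equation}
Then, with $C$ independent of $A$, $\ve$ and $x$,
\begin{align}
|A(x)|&\le C\big(\dist(x,\p\O)^{\kappa}\,|\log\ve|\big)^{-s},\qquad x\in\O,\label{interior}\\
\|A\|_{L^\infty(\O)}&\le C|\log\ve|^{-s/(1+\kappa)}.\label{global}
\end{align}
\end{theorem}

Nothing is assumed to be known about $A$ near the boundary. For exact data, integrable coefficients are enough.

\begin{theorem}\label{T2}
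Assume \eqref{range} and let $A$ have coefficients in $L^1(\O)$. If \eqref{data} holds with $\ve=0$, then $A^{(l)}=0$ almost everywhere for $l=0,\dots,r$.
\end{theorem}

Theorems 1.1 and 1.2 of \cite{ABK} follow by taking $k=2$, $m\ge2$, equal patches, and $S=\{1,\dots,m\}$ or $S=\{0\}$, respectively. The case $k\ge3$ answers the question on tensors of order four and higher raised there. The range of orders and the interior rate are both sharp.

\begin{proposition}\label{sharp}
Let $\Sigma_0=\dots=\Sigma_m=\p\O$.
\begin{enumerate}
\item[(i)] Theorem \ref{T2} fails if $r$ is increased by one, even for coefficients in $C_c^\infty(\O)$.
\item[(ii)] Given $x_0\in\O$ and $s>0$, there is $c>0$ such that, for every $0<\ve\le 1/e$, some $A$ satisfies the hypotheses of Theorem \ref{T1} and $|A(x_0)|\ge c|\log\ve|^{-s}$.
\end{enumerate}
\end{proposition}

Density with local data goes back to Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}, who treated two harmonic functions. Products of gradients were considered in \cite{KU}. Two biharmonic functions, with an isotropic second order term, were considered in \cite{AJS}. Sahoo and Salo \cite{SS} studied two polyharmonic functions with full data and found the obstruction in order $2k-1$. For second order equations and a scalar unknown, density with local data has recently been proved in analytic backgrounds \cite{BLU} and, building on \cite{OA}, in smooth ones \cite{CFKU}; see also \cite{FK}. These density theorems are qualitative.

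For the Calder\'on problem with local data, single logarithmic stability was obtained in \cite{AK,RS} for coefficients known near the boundary, and in \cite{HW} for special shapes of the inaccessible part. Stability with other kinds of partial data is studied in \cite{CDR} and, for biharmonic operators, in \cite{CK,Liu}. Proposition \ref{sharp}(ii) is a simple linear counterpart of Mandache's instability theorem \cite{Man}.

\subsection{An application to inverse problems}
Consider the problem
\begin{equation}\label{PDE}
(-\Delta)^ku+F(u)=0\ \text{ in }\O,\quad\gamma u=f,\qquad F(u):=\sum_{|\alpha|\le2k-1}a_\alpha(x,u)\,\p^\alpha u .
\end{equation}
As in \cite{BKSU,ABK}, we assume that $z\mapsto a_\alpha(\cdot,z)$ is entire with values in $C^\infty(\overline\O)$ and that $a_\alpha(\cdot,0)=0$. Put $A_j=\sum_\alpha\p_z^ja_\alpha(\cdot,0)\p^\alpha$. Let $V_\delta$ be the ball of radius $\delta$ about zero in the complex space $\prod_{j<k}C^{2k-j,1/2}(\p\O)$. For small $\delta$ and $f\in V_\delta$, problem \eqref{PDE} has a unique small solution, which depends holomorphically on $f$. The Dirichlet-to-Neumann map and its average against a weight $g\in C^\infty(\p\O)^k$ are
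\[
\Nc(f):=(\p_\nu^ju|_{\p\O})_{k\le j<2k},\qquad\Nc_g(f):=\int_{\p\O}g\cdot\Nc(f)\,dS .
\]
A tilde marks the objects associated with a second nonlinearity $\wt F$ of the same kind, and $\delta$ is taken small enough for both.

\begin{theorem}\label{T3}
Let $\Sigma$ and $\Sigma'$ be any two patches.
\begin{enumerate}
\item[(i)] There are weights $g_0,\dots,g_n\in C_c^\infty(\Sigma')^k$, depending only on $\O$, $\Sigma'$ and $k$, with the following property. If $\Nc_{g_j}=\wt\Nc_{g_j}$ on $V_\delta\cap C_c^\infty(\Sigma)^k$ for $j=0,\dots,n$, then $a_\alpha=\wt a_\alpha$ in $\overline\O\times\C$ for all $\alpha$.
\item[(ii)] No family of $n$ weights has this property, even if $\Sigma=\Sigma'=\p\O$.
\item[(iii)] Let $m\ge2$, $s>0$ and $0<\ve\le1/e$. Suppose that $A_j=\wt A_j$ for $j<m-1$, that $\|A_{m-1}-\wt A_{m-1}\|_{C^s(\overline\O)}\le1$, and that
\[
\|\Nc(f)-\wt\Nc(f)\|_{L^1(\Sigma')}\le\ve\qquad\text{for all }f\in V_\delta\cap C_c^\infty(\Sigma)^k.
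\]
Then $A_{m-1}-\wt A_{m-1}$ satisfies \eqref{interior} and \eqref{global}, with $C$ depending also on $\delta$.
\end{enumerate}
\end{theorem}

For $k=2$, uniqueness was proved in \cite{BKSU} with full data and in \cite{ABK} when $\Sigma\cap\Sigma'\ne\emptyset$. See also \cite{NS} for other nonlinearities. For second order semilinear equations, two arbitrary patches are allowed in \cite{KU}. Scalar nonlinearities are recovered from a single scalar output in \cite{ST,FLLZ}. Part (ii) shows that one output cannot suffice for tensorial ones.

\begin{remark}
Two questions are left open. We do not know whether \eqref{global} holds with the exponent $s$ on every smooth domain. Nor do we know whether the patches may be pairwise disjoint when $m\ge2$. For $k=m=1$ they may not. Indeed, take for $\Sigma_0,\Sigma_1$ the two boundary spheres of $\{1/e<|x|<e\}$. Separation of variables and oddness in $\log|x|$ show that $|x|^{-2}\log|x|$ annihilates all products.
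\end{remark}

\subsection*{Novelty of the article}
To our knowledge, Theorem \ref{T1} is the first stability estimate for these tensorial density problems with data on arbitrary patches. It shows that restricting the data causes no loss in the interior rate.

The Kelvin transform, the corrected exponential solutions and the passage from local to global come from \cite{DKSU}. Iterating a logarithmic local estimate in that scheme would add one logarithm at each step. We prove instead a H\"older estimate in a norm dual to analytic functions. It allows us to remove a piece of the unknown, using a cutoff that depends on $\ve$, with only a H\"older loss in the data. The logarithm then enters once, at the end. Two further observations handle the tensors and the separate patches. Pairs of polyharmonic functions isolate each coefficient up to order $2k-2$, and symmetrization in two factors cancels the terms of order $2k-1$.

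\subsection*{Outline of the article}
Section \ref{S2} contains the analytic and algebraic tools. In Section \ref{S3} we reduce to two factors, prove a local estimate and propagate it, which gives Theorems \ref{T1} and \ref{T2}. Proposition \ref{sharp} is proved at the end of that section, and Theorem \ref{T3} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

We write $\Bb(y,t)$ for an open ball and $\Bb_t=\Bb(0,t)$. All pairings are bilinear. The constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line. After a dilation, we assume that $\O$ has diameter less than $1/2$.

\subsection{Well-posedness and standard estimates}
On a smooth bounded domain, the Dirichlet problem for $\Delta^k$ is uniquely solvable and obeys Schauder estimates \cite[Theorem 2.19]{GGS}. The map $F$ is holomorphic from $C^{2k,1/2}(\overline\O)$ to $C^{0,1/2}(\overline\O)$ and vanishes to second order at zero. The implicit function theorem therefore gives the stated well-posedness of \eqref{PDE}, as in \cite[Theorem A.1]{BKSU}.

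We use three more classical facts. Let $K$ be a compact subset of an open set $U\subset\R^n$.

\smallskip
(F1) A polyharmonic function $h$ on $U$ extends holomorphically to a complex neighborhood of $K$ independent of $h$, and is bounded there by $C\|h\|_{L^2(U)}$. If $U$ is connected and $D\subset U$ is a ball, propagation of smallness for analytic functions gives
\begin{equation}\label{three}
\sup_K|h|\le C\|h\|_{L^2(D)}^\theta\|h\|_{L^2(U)}^{1-\theta}.
\end{equation}

(F2) There are \emph{Ehrenpreis cutoffs} $\chi_N$, $N\ge1$, forming a bounded sequence in $C_c^\infty(U)$, such that $0\le\chi_N\le1$, $\chi_N=1$ near $K$, and $|\p^\alpha\chi_N|\le(C_0N)^{|\alpha|}$ for $|\alpha|\le N$. They are obtained from \cite[Theorem 1.4.2]{Hor} by convolution with a fixed mollifier. If $\phi$ is holomorphic and bounded by $1$ in a fixed complex neighborhood of $U$, then Cauchy's estimates and integration by parts give
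\begin{equation}\label{ehr}
|\widehat{\chi_N\phi}(\xi)|\le C\min\{1,(C_1N/|\xi|)^N\},\qquad \xi\in\R^n.
\end{equation}

(F3) The Kelvin transform $\Kc h(x)=|x|^{2k-n}h(x/|x|^2)$ is an involution that preserves polyharmonicity; see \cite[Chapter 6]{GGS}.

\subsection{Calculus of symmetric tensor fields}
The next lemma isolates one tensor component, using solutions that all have the same exponential growth. Its proof uses the duality between polynomial ideals and exponential solutions that underlies the Ehrenpreis--Palamodov theory.

\begin{lemma}\label{algebra}
Let $|\beta|\le2k-2$. There are finitely many polyharmonic functions $h_i,h_i'$ such that
\[
\sum_ih_i'\,\p^\alpha h_i=\delta_{\alpha\beta}\,e^{2x_1}\qquad\text{for all }|\alpha|\le2k-2 .
\]
Each of them has the form $P(x)e^{x_1+\I\omega\cdot x}$, where $P$ is a polynomial and $\omega\perp e_1$ is a real unit vector.
\end{lemma}

\begin{proof}
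\textbf{Step 1.} Put $p_\pm(\xi)=(e_1\pm\xi)\cdot(e_1\pm\xi)$. Call a functional on $\C[\xi]$ \emph{admissible} if it vanishes on the ideal $(p_+^k,p_-^k)$ and has the form $\ell(q)=(P(\p)q)(\I\omega)$, with $P,\omega$ as in the statement. Such an $\ell$ depends on a finite jet only, so it also annihilates the products of $p_\pm^k$ with entire functions. Hence
\[
\ell\big(e^{(e_1+\xi)\cdot x+(e_1-\xi)\cdot y}\big)=P(x-y)\,e^{x_1+\I\omega\cdot x}\,e^{y_1-\I\omega\cdot y}
\]
is polyharmonic in $x$ and in $y$. Write it as $\sum_ih_i(x)h_i'(y)$ with the least possible number of terms of the stated form. Both families are then linearly independent, so all $h_i$ and $h_i'$ are polyharmonic. Moreover,
\[
\sum_ih_i'\,\p^\alpha h_i=\ell\big((e_1+\xi)^\alpha\big)e^{2x_1}.
\]
By linear algebra, it suffices to show that a polynomial $q$ of degree at most $2k-2$ which is annihilated by all admissible functionals is zero.

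\textbf{Step 2.} Fix $\omega$ and restrict $q$ to the plane $\xi=\frac t2e_1+\tau\omega$. There $p_\pm=u\pm t$, where $u=1+t^2/4+\tau^2$. The ideal $I=((u+t)^k,(u-t)^k)$ of $\C[t,\tau]$ has just the two zeros $(0,\pm\I)$. Thus $\C[t,\tau]/I$ is the direct sum of two finite dimensional local algebras, and a functional on either summand induces an admissible functional. It follows that the restriction of $q$ lies in $I$.

The ring $\C[t,\tau]$ is free over $\C[t,u]$ with basis $1,\tau$. The restriction therefore equals $q_0(t,u)+\tau q_1(t,u)$, where $q_0,q_1$ lie in the ideal of $\C[t,u]$ generated by $(u\pm t)^k$. Since $\tau^2=u-1-t^2/4$, they contain only monomials $t^iu^j$ with $i+2j\le2k-2$.

\textbf{Step 3.} This last ideal is homogeneous, so it contains each homogeneous component $Q$ of $q_0$ or $q_1$. Suppose that $Q\neq0$ has degree $l$. Then $k\le l\le2k-2$, and setting $t=1$ gives
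\[
Q(1,u)=(u+1)^kR_+(u)+(u-1)^kR_-(u),
\]
with $\deg R_\pm\le l-k$ and $\deg Q(1,\cdot)\le2k-2-l$. Differentiating $N=2k-1-l<k$ times, we obtain
\[
\big((u+1)^kR_+\big)^{(N)}=-\big((u-1)^kR_-\big)^{(N)} .
\]
This polynomial has degree at most $2(l-k)+1$. It is divisible by $(u^2-1)^{k-N}$, whose degree is $2(l-k)+2$, so it vanishes. As $N<k$, this forces $R_\pm=0$, a contradiction. Thus $q$ vanishes on all the planes considered, and they cover $\R^n$.
\end{proof}

\subsection{A weak norm and Laplace transforms}
For a compactly supported distribution $f$ on $\R^n$, set
\[
\|f\|_*:=\sup\{|\la f,\phi\ra|:\|\phi\|_{C^{2k}(\R^n)}\le1\},\qquad[f]:=\sup_{\xi\in\R^n}e^{-|\xi|}|\hat f(\xi)| .
\]
Then $|\hat f(\xi)|\le C(1+|\xi|)^{2k}\|f\|_*$, and so $[f]\le C\|f\|_*$. If $f$ is supported in the closure of a domain $U$ with smooth compact boundary, then $\la f,\phi\ra$ depends only on $\phi|_U$ by \cite[Theorem 2.3.3]{Hor}. Using an extension operator, we get
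\begin{equation}\label{whitney}
|\la f,\phi\ra|\le C_U\|f\|_*\|\phi\|_{C^{2k}(\overline U)} .
\end{equation}

\begin{lemma}\label{analytic}
Let $V$ be a complex neighborhood of a compact set $K\subset\R^n$. If $f$ is supported in $K$, $\|f\|_*\le1$, and $\phi$ is holomorphic in $V$, then
\[
|\la f,\phi\ra|\le C[f]^\theta\sup_V|\phi|,
\]
where $C$ and $\theta$ depend only on $K$, $V$ and $k$.
\end{lemma}

\begin{proof}
Let $\sup_V|\phi|=1$ and $N>n+2k$. Apply Parseval's formula to $\la f,\chi_N\phi\ra$, split the integral at $|\xi|=eC_1N$, and use \eqref{ehr}. This gives
\[
|\la f,\phi\ra|\le CN^{n+2k}\big(e^{eC_1N}[f]+e^{-N}\big).
\]
If $[f]>0$ is small, take $N=\lfloor|\log[f]|/(1+eC_1)\rfloor$. The remaining cases are trivial.
\end{proof}

The following is a quantitative support theorem. It is a finite radius version of the Phragm\'en--Lindel\"of argument used for exact data in \cite[Section 2.3]{FK}; compare also \cite{DKSU,SU}.

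\begin{lemma}\label{laplace}
Let $f$ be supported in $\overline\Bb_1$, with $\|f\|_*\le1$, and let $\lambda\ge0$. Suppose that
\[
|\la f,e^{\eta\cdot x}\ra|\le e^{-\lambda+3|\eta|}+e^{0.63|\eta|}\qquad\text{for all }\eta\in\R^n.
\]
Then there is $\psi\in C_c^\infty((0.45,2))$, with $0\le\psi\le1$, $\psi=1$ near $[\frac12,1]$ and $\|\psi\|_{C^{2k}}\le C$, such that
\[
[\psi(|x|^2)f]\le Ce^{-\theta\lambda}.
\]
The constants depend only on $n$ and $k$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large. Fix $\xi\in\R^n$ and consider the entire function $H(\tau)=e^{-|\xi|}\la f,e^{\tau|x|^2-\I\xi\cdot x}\ra$. By \eqref{whitney}, for $\re\tau\ge0$,
\begin{equation}\label{Htriv}
|H(\tau)|\le Ce^{-|\xi|}(1+|\xi|+|\tau|)^{2k}e^{\re\tau}\le C|1+\tau|^{2k}e^{\re\tau}.
\end{equation}
For $\tau>0$ we have
\[
e^{\tau|x|^2-\I\xi\cdot x}=(4\pi\tau)^{-n/2}\int_{\R^n}e^{\eta\cdot x}e^{-(\eta+\I\xi)\cdot(\eta+\I\xi)/(4\tau)}\,d\eta .
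\]
Inserting the hypothesis, we find
\[
|H(\tau)|\le Ce^{-|\xi|+|\xi|^2/(4\tau)}(1+\tau)^n\big(e^{-\lambda+9\tau}+e^{(0.63)^2\tau}\big).
\]
Use this bound when $\tau>|\xi|/2$, and the first bound in \eqref{Htriv} otherwise. Since $(0.63)^2<2/5$, we get $|H(\tau)|\le Ce^{2\tau/5}$ for $0\le\tau\le R:=\lambda/9$.

Thus $H_1(\tau)=(1+\tau)^{-2k}e^{-2\tau/5}H(\tau)$ is bounded by $C$ on $[0,R]$ and on $\I\R$, and by $Ce^{\re\tau}$ in the right half plane. In a quarter disc of radius $R$, the harmonic measure of the arc at $\tau$ is at most $2|\tau|^2/R^2$, as one sees by squaring. The maximum principle for $\log|H_1|$ in the two quarter discs gives
\begin{equation}\label{Hgood}
|H(\tau)|\le C|1+\tau|^{2k}\exp\Big(\frac25\re\tau+\frac{18|\tau|^2}{\lambda}\Big),\qquad\re\tau\ge0 .
\end{equation}
For $|\tau|\ge R$ this bound follows directly from \eqref{Htriv}.

Let $\psi=\psi_N$ be an Ehrenpreis cutoff for $[\frac12,1]\subset(0.45,2)$, with $N\ge2k+2$, and put $\Psi(\tau)=\int\psi(t)e^{-\tau t}dt$. On the line $\re\tau=N$,
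\[
|\Psi(\tau)|\le2e^{-0.45N}\min\{1,(C_0N/|\tau|)^N\}.
\]
By Laplace inversion,
\[
e^{-|\xi|}\la f,\psi(|x|^2)e^{-\I\xi\cdot x}\ra=\frac1{2\pi\I}\int_{\re\tau=N}\Psi(\tau)H(\tau)\,d\tau .
\]
Let $C_2=e^2C_0$. Use \eqref{Hgood} where $|\tau|\le C_2N$, and \eqref{Htriv} elsewhere. The integral is bounded by
\[
CN^{2k+1}\big(e^{-N/20+18C_2^2N^2/\lambda}+e^{-N}\big).
\]
The choice $N=\lfloor\lambda/(720C_2^2)\rfloor$, which does not depend on $\xi$, finishes the proof.
\end{proof}

\subsection{A quantitative Runge type result}\label{geometry}
Fix a patch $\Sigma$. By pushing a small part of $\Sigma$ outwards, we obtain a smooth connected domain $\wt\O\supset\O$, of diameter less than $1$, with $\p\O\setminus\p\wt\O\Subset\Sigma$ and $\p\wt\O\not\subset\overline\O$. Put $\rho(x)=\frac1{10}\dist(x,\p\wt\O)$, and fix $y_0\in\wt\O\setminus\overline\O$ with $20\rho(y_0)\le\dist(y_0,\O)$.

Let $G$ be the Dirichlet inverse of $\Delta^k$ on $\wt\O$, and let $G_z(x)=G_x(z)$ be its kernel. The operator $G$ is bounded on $L^2$ and on each $C^l$, $l\geq1$. Cutting off a fundamental solution and correcting the error with $G$ shows that
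\begin{equation}\label{green}
\|G_z\|_{C^l(\wt\O\setminus\Bb(z,t))}\le C_lt^{-C_l},\qquad0<t\le\rho(z).
\end{equation}
In particular, the restrictions $G_z|_\O$ with $|z-y_0|\le\rho(y_0)$ lie in $\Ec(\Sigma)$ and are bounded in $C^L(\overline\O)$.

Let $y\in\O$ and $d=\dist(y,\p\O)$, so that $d\le10\rho(y)$. There is a chain of points $y_0,y_1,\dots,y_J=y$ in $\wt\O$ such that, with $\rho_j=\rho(y_j)$,
\begin{equation}\label{chain}
|y_{j+1}-y_j|\le\rho_j/10,\qquad\rho_j\ge cd,\qquad J\le C+100\log(1/d).
\end{equation}
To construct it, first take a bounded number of steps within a fixed compact subset of $\wt\O$. If $y$ is close to $\p\wt\O$, then follow the normal through $y$, multiplying the distance to $\p\wt\O$ by $0.99$ at each step but the last. Put $D_j=\Bb(y_j,\frac34\rho_j)$. Since $\rho_{j+1}\le1.01\rho_j$, we have
\begin{equation}\label{nested}
D_{j+1}\subset\Bb(y_j,\rho_j),\qquad\Bb(y_{j+1},\rho_{j+1})\subset\Bb(y_j,\sqrt2\rho_j).
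\end{equation}

From now on, $M$ denotes a quantity of the form $Cd^{-C}$, which may change from line to line. Suppose that numbers $0\le\delta_j\le M$ satisfy $\delta_{j+1}\le M\delta_j^\theta$, with $M$ and $\theta=\theta(n,k)$ independent of $j$. Then $\delta_j\le M^{1/(1-\theta)}\delta_0^{\theta^j}$. By \eqref{chain},
\begin{equation}\label{iterate}
\delta_j\le M\delta_0^{\,cd^{\kappa_0}}\qquad\text{for }j\le J+1,
\end{equation}
where $\kappa_0=\kappa_0(n,k)\ge1$. We use this twice, and take the larger of the two values of $\kappa_0$. The first use is in the following lemma, whose proof is the duality argument of \cite{RS} with the dependence on $d$ recorded.

\begin{lemma}\label{runge}
Let $P$ be a polyharmonic polynomial, $y\in\O$ and $0<\sigma\le1$. There is $v\in\Ec(\Sigma)$ such that
\[
\|v-P\|_{C^{2k}(\Bb(y,d/10))}\le\sigma,\qquad\|v\|_{C^L(\overline\O)}\le\exp\Big(Cd^{-\kappa_0}\log\frac2{d\sigma}\Big),
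\]
with $C$ independent of $y$ and $\sigma$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(y)$, $D=\Bb(y,2\rho)$ and $Y=\{5\rho\le|x-y|\le6\rho\}$. For $g\in L^2(D)$, the function $w=Gg$ is polyharmonic in $\wt\O\setminus\overline D$, and $\|w\|_{L^2}\le C\|g\|_{L^2}$. Choose a cutoff $\zeta\in C_c^\infty(\Bb(y,6\rho))$ at scale $\rho$ that equals $1$ on $\Bb(y,5\rho)$. Then
\[
\Big|\int_DgP\Big|=\Big|\int w\,\Delta^k(\zeta P)\Big|\le M\sup_Y|w| .
\]
Our choice of $y_0$ implies $|y_0-y|>6\rho$. If $|x-y|\ge5\rho$, then $\rho(x)\le0.3|x-y|$, so $\Bb(x,2\rho(x))$ misses $\overline D$. The same inequality shows that the first point $y_i$ of the chain with $|y_i-y|\le6\rho$ lies in $Y$.

Apply the rescaled inequality \eqref{three} in $\Bb(y_j,2\rho_j)$ to pass from $D_j$ to $D_{j+1}$, for $j<i$. Apply it once more in $\{2\rho<|x-y|<10\rho\}$ to pass from $\Bb(y_i,\rho/4)\subset D_i$ to $Y$. By \eqref{iterate}, with $\vartheta=cd^{\kappa_0}$,
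\[
\Big|\int_DgP\Big|\le M\|w\|_{L^2(D_0)}^\vartheta\|g\|_{L^2}^{1-\vartheta}.
\]
The left side is also at most $C\|g\|_{L^2}$. Hence
\[
\Big|\int_DgP\Big|\le\sigma\|g\|_{L^2}+C(M/\sigma)^{1/\vartheta}\|Gg\|_{L^2(D_0)} .
\]
The Hahn--Banach theorem and the symmetry of $G$ now give $f\in L^2(D_0)$ with $\|f\|_{L^2}\le C(M/\sigma)^{1/\vartheta}$ and $\|P-Gf\|_{L^2(D)}\le\sigma$. Let $v=Gf|_\O$. Since $P-Gf$ is polyharmonic in $D$, its $C^{2k}$ norm on $\Bb(y,\rho)$ is at most $M\sigma$. It remains to replace $\sigma$ by $\sigma/M$.
\end{proof}

\section{Proofs of the density theorems}\label{S3}

In this section $B=\sum_{|\alpha|\le2k-2}b_\alpha\p^\alpha$ denotes an operator whose coefficients are compactly supported distributions on $\R^n$, and
\[
\la Bv,v'\ra=\sum_\alpha\la b_\alpha,v'\p^\alpha v\ra .
\]
The support of $B$ is the union of the supports of its coefficients.

\subsection{Reduction to two factors}\label{reduction}
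Relabel the factors so that $\Sigma:=\Sigma_0\cap\Sigma_1\ne\emptyset$, and extend the coefficients of $A$ by zero. If $m=1$, we take $B=A$.

If $m\ge2$, put $c_j=1$ for $j\in S$ and $c_j=0$ otherwise, and let $\bar c=(c_0+c_1)/2$. Since $S$ is nonempty and proper, some $c_j$ with $j\ge2$ differs from $\bar c$. We may assume that $c_2\ne\bar c$. For $v_2,\dots,v_m\in C^\infty(\overline\O)$ and $w=v_2\cdots v_m$, define
\begin{equation}\label{defB}
B[v_2,\dots,v_m]:=\bar c\,\big(wA+(wA)^t\big)+\sum_{j\ge2}c_j(Av_j)\prod_{i\ge2,\ i\ne j}v_i .
\end{equation}
Here the transpose is taken in the sense of distributions on $\R^n$, and the last sum acts by multiplication.

\begin{lemma}\label{reduce}
Let $m\ge2$ and $\|A\|_{L^1}\le1$. The operator $B=B[v_2,\dots,v_m]$ has order at most $2k-2$, is supported in $\overline\O$, and satisfies $\|B\|_*\le C\prod_{j\ge2}\|v_j\|_{C^L}$. Moreover,
\[
\la Bv_0,v_1\ra=\frac12\int_\O\big(\Ac_S(v_0,v_1,v_2,\dots,v_m)+\Ac_S(v_1,v_0,v_2,\dots,v_m)\big)dx .
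\]
For a polynomial $P$, the operators $B_P:=B[P,1,\dots,1]$ satisfy
\begin{equation}\label{eliminate}
\begin{aligned}
B_P1-B_1P&=(c_2-\bar c)(AP-a_0P),\\
B_11&=|S|\,a_0+\bar c\sum_{\alpha\ne0}(-\p)^\alpha a_\alpha .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
As $2k-1$ is odd, the terms of that order in $wA$ and $(wA)^t$ cancel. The other coefficients are sums of derivatives, of order at most $2k-1$, of integrable functions. This gives the norm bound. The integral formula follows from the definition of the transpose. Finally, with $c'=\sum_{j\ge2}c_j$,
\begin{align*}
B_P1&=\bar c\,(a_0P+A^tP)+c_2AP+(c'-c_2)a_0P,\\
B_1P&=\bar c\,(AP+A^tP)+c'a_0P .
\end{align*}
Subtracting gives the first identity in \eqref{eliminate}. Taking $P=1$ gives the second.
\end{proof}

\subsection{A local version of the estimate}
For a function $h$ on $\R^n\setminus\{0\}$, let $|h|_t$ be its $C^{6k}$ norm on $\{t\le|x|\le7\}$.

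\begin{lemma}\label{local}
Let $B$ be supported in $\{1\le|x|\le5\}$, with $\|B\|_*\le1$, and let $\delta>0$. Suppose that
\begin{equation}\label{localhyp}
|\la Bh,h'\ra|\le\delta\,|h|_{1/2}|h'|_{1/2}+|h|_1|h'|_4+|h|_4|h'|_1
\end{equation}
for all polyharmonic $h,h'$ on $\R^n\setminus\{0\}$. Then there is $\chi\in C_c^\infty(\Bb_{3/2})$, with $0\le\chi\le1$, $\chi=1$ on $\Bb_{\sqrt2}$ and $\|\chi\|_{C^{2k}}\le C$, such that
\[
[\chi B]\le C\delta^\theta .
\]
The constants depend only on $n$ and $k$.
\end{lemma}

\begin{proof}
We may assume that $\delta=e^{-\lambda}\le1$. Define $B^\sharp$ by $\la B^\sharp h,h'\ra=\la B\Kc h,\Kc h'\ra$ for smooth $h,h'$. It has order at most $2k-2$, is supported in $\{1/5\le|x|\le1\}$, and satisfies $\|B^\sharp\|_*\le C$.

Let $\eta\in\R^n$ with $|\eta|\ge2$. Put $T=\frac12|\eta|R$, where $R$ is orthogonal and $R\eta=|\eta|e_1$. Then $2(Tx)_1=\eta\cdot x$. If $h$ is one of the functions in Lemma \ref{algebra}, then $\Kc(h\circ T)$ is polyharmonic on $\R^n\setminus\{0\}$, and
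\[
|\Kc(h\circ T)|_t\le C|\eta|^Ce^{|\eta|/(2t)},\qquad t\in\{\tfrac12,1,4\}.
\]
Consider the polynomial $q_\eta(\xi)=\sum_\alpha\la b^\sharp_\alpha,e^{\eta\cdot x}\ra\xi^\alpha$. By Lemma \ref{algebra}, the coefficient of $\xi^\beta$ in $q_\eta(T^t\xi)$ equals $\sum_i\la B^\sharp(h_i\circ T),h_i'\circ T\ra$. As $\|T^{-1}\|\le1$, the hypothesis \eqref{localhyp} yields
\[
|\la b^\sharp_\alpha,e^{\eta\cdot x}\ra|\le C|\eta|^C\big(e^{-\lambda+2|\eta|}+e^{5|\eta|/8}\big)\le C\big(e^{-\lambda+3|\eta|}+e^{0.63|\eta|}\big).
\]
The final bound holds trivially for $|\eta|\le2$ as well. Lemma \ref{laplace} gives $[\psi(|x|^2)B^\sharp]\le C\delta^\theta$. The same $\psi$ serves all coefficients, since its choice depends only on $\lambda$.

Let $\chi(x)=\psi(|x|^{-2})$ for $|x|\ge1$, and $\chi(x)=1$ for $|x|\le1$. This function has the required support and bounds. Write $\iota(x)=x/|x|^2$. Since $\Kc$ is an involution, the chain rule gives
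\[
\la\chi b_\alpha,\phi\ra=\sum_\beta\big\la\psi(|x|^2)b^\sharp_\beta,\ r_{\alpha\beta}\,(\phi\circ\iota)\big\ra,
\]
where the $r_{\alpha\beta}$ are fixed analytic functions on $\R^n\setminus\{0\}$. Take $\phi=e^{-\I\xi\cdot x}$, and apply Lemma \ref{analytic} in a thin complex neighborhood of $\{1/5\le|x|\le1\}$ on which $|\operatorname{Im}\iota|\le1$. We obtain $|\widehat{\chi b_\alpha}(\xi)|\le C\delta^\theta e^{|\xi|}$, as claimed.
\end{proof}

\subsection{The coefficients are small everywhere}
We now apply Lemma \ref{local} along the chain \eqref{chain}, removing one piece of $B$ at each step.

\begin{lemma}\label{propagate}
Let $\Sigma$ be a patch and $\lambda\ge1$. Let $B$ be supported in $\overline\O$, with $\|B\|_*\le1$, and suppose that
\[
|\la Bv,v'\ra|\le e^{-\lambda}\|v\|_{C^L(\overline\O)}\|v'\|_{C^L(\overline\O)}\qquad\text{for all }v,v'\in\Ec(\Sigma).
\]
Let $y\in\O$ and $d=\dist(y,\p\O)$. There is an operator $B'$, supported in $\overline\O$ and equal to $B$ in $\Bb(y,d/10)$, such that
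\[
\|B'\|_*\le Cd^{-C},\qquad[B']\le Cd^{-C}\exp(-c_*d^{\kappa_0}\lambda).
\]
The constants $C,c_*>0$ do not depend on $B$, $\lambda$ or $y$. In particular, if $\la Bv,v'\ra=0$ for all $v,v'\in\Ec(\Sigma)$, then $B=0$ in $\O$.
\end{lemma}

\begin{proof}
We use the notation of Subsection \ref{geometry}. We shall construct cutoffs $\chi_j\in C_c^\infty(\Bb(y_j,\frac32\rho_j))$, $0\le j\le J$, with
\[
0\le\chi_j\le1,\quad\chi_j=1\text{ on }\Bb(y_j,\sqrt2\rho_j),\quad|\p^\alpha\chi_j|\le C\rho_j^{-|\alpha|}\ \text{ for }|\alpha|\le2k,
\]
where $C=C(n,k)$. Set $B^0=B$ and $B^{j+1}=(1-\chi_j)B^j$. By \eqref{nested} and the choice of $y_0$, the operator $B^j$ vanishes in $\Bb(y_j,\rho_j)$. By the Leibniz rule,
\begin{equation}\label{apriori}
\|B^j\|_*\le C(J+1)^{2k}d^{-2k}\le M,
\end{equation}
uniformly in $j$. Define
\[
K_j(z,z')=\la B^jG_z,G_{z'}\ra,\qquad\delta_j=e^{-\lambda}+\sup_{D_j\times D_j}|K_j| .
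\]
Then $\delta_j\le M$ by \eqref{green}, and $\delta_0\le Ce^{-\lambda}$ by hypothesis.

In the next two steps, $B^j$ is given, and we use coordinates in which $\Bb(y_j,\rho_j)$ is the unit ball. Thus $\Bb_{10}\subset\wt\O$. This rescaling changes the $C^l$ norms, the norm $\|\cdot\|_*$ and the Green kernel by factors at most $M$. The only bound on $B^j$ that we use is \eqref{apriori}, so no constant depends on $j$. All exponents $\theta$ come from fixed configurations of balls, so they depend only on $n$ and $k$.

\textbf{Step 1: the choice of $\chi_j$.} Fix $\zeta\in C_c^\infty(\{\frac12<|x|<7\})$ equal to $1$ near $\{\frac34\le|x|\le6\}$. Let $h$ be polyharmonic on $\R^n\setminus\{0\}$. Then $\Delta^k(\zeta h)=f_{\rm in}+f_{\rm out}$, where $f_{\rm in}$ is supported in $\Bb_{3/4}$ and $f_{\rm out}$ in $\{6<|x|<7\}$. Hence
\[
\zeta h=u+w,\qquad u=Gf_{\rm in},\quad w=Gf_{\rm out},
\]
with $\|f_{\rm in}\|_{L^1}\le C|h|_{1/2}$ and $\|w\|_{C^{4k}(\wt\O)}\le M|h|_4$. Decompose $\zeta h'=u'+w'$ in the same way. Then
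\[
\la B^j(\zeta h),\zeta h'\ra=\la B^ju,u'\ra+\la B^j(\zeta h),w'\ra+\la B^jw,\zeta h'\ra-\la B^jw,w'\ra .
\]
The first term is the integral of $K_j$ against $f_{\rm in}\otimes f'_{\rm in}$, so it is bounded by $M\delta_j|h|_{1/2}|h'|_{1/2}$. Since $B^j$ vanishes in $\Bb_1$, estimate \eqref{whitney} bounds the other terms by $M(|h|_1|h'|_4+|h|_4|h'|_1)$.

Fix $\zeta_1\in C_c^\infty(\Bb_5)$ equal to $1$ near $\overline\Bb_4$. Replacing $B^j$ by $\zeta_1B^j$ on the left side costs at most $M|h|_4|h'|_4$, and $\zeta=1$ near the support of $\zeta_1B^j$. Therefore $M^{-1}\zeta_1B^j$ satisfies the hypotheses of Lemma \ref{local} with $\delta=\delta_j$. That lemma provides $\chi_j$, and
\begin{equation}\label{piece}
[\chi_jB^j]\le M\delta_j^\theta .
\end{equation}
As $\rho_j\le1$, we have $e^{\rho_j|\xi|}\le e^{|\xi|}$. So \eqref{piece} also holds in the original coordinates.

\textbf{Step 2: passing to the next ball.} For $z,z'\in\Bb_{3/4}$, the functions $G_z$ and $G_{z'}$ are polyharmonic and bounded by $M$ in $\{\frac78<|x|<2\}$. The operator $\chi_jB^j$ is supported in $\{1\le|x|\le\frac32\}$. By (F1), Lemma \ref{analytic} and \eqref{piece},
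\[
|K_{j+1}(z,z')|\le|K_j(z,z')|+|\la\chi_jB^jG_z,G_{z'}\ra|\le M\delta_j^\theta .
\]
Now $B^{j+1}$ vanishes in $\Bb_{\sqrt2}$. Thus, on $\Bb_{6/5}\times\Bb_{6/5}$, the kernel $K_{j+1}$ is polyharmonic in each variable and bounded by $M$. Applying \eqref{three} first in $z$ and then in $z'$ gives $|K_{j+1}|\le M\delta_j^\theta$ on $\Bb_1\times\Bb_1$. By \eqref{nested}, $\delta_{j+1}\le M\delta_j^\theta$ for $j<J$.

\textbf{Step 3: conclusion.} By \eqref{iterate}, $\delta_j\le M\exp(-cd^{\kappa_0}\lambda)$ for all $j\le J$. Put
\[
B'=B-B^{J+1}=\sum_{j=0}^J\chi_jB^j .
\]
This operator equals $B$ in $\Bb(y,\rho_J)\supset\Bb(y,d/10)$, and the two bounds follow from \eqref{apriori} and \eqref{piece}.

For the last assertion, fix $y$ and let $\lambda\to\infty$. The Fourier transforms of the coefficients of $B'$ tend to zero pointwise, under a fixed polynomial bound. Hence these coefficients tend to zero as distributions, and $B=0$ near $y$.
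\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
\textbf{Step 1: test functions.} Suppose that $\|A\|_{L^1}\le1$ and that \eqref{data} holds with $\ve=e^{-\lambda}$. Set $\kappa=10\kappa_0$. Consider $y\in\O$ with $d^\kappa\lambda\ge1$, and put $\mu=c_*d^{\kappa_0}\lambda/3$. Then
\begin{equation}\label{scales}
d^{-1}\le d^{-\kappa_0}\le\lambda^{1/10},\qquad c\lambda^{4/5}\le d\mu\le\mu\le C\lambda .
\end{equation}
Fix $\Phi$ with $\hat\Phi\in C_c^\infty(\Bb_1)$ and $\hat\Phi=1$ near $0$. Fix also $\chi\in C_c^\infty(\Bb_{1/10})$ of Gevrey class $2$, equal to $1$ near $0$. Every derivative of $\chi$ then has Fourier transform $O(e^{-c|\xi|^{1/2}})$. Define
\[
\phi(x)=\chi\Big(\frac{x-y}d\Big)\,\mu^n\Phi(\mu(x-y)).
\]
Let $Q$ be a fixed differential operator with polynomial coefficients. Then $Q\phi$ is a finite linear combination, with coefficients $O(\lambda^C)$, of functions
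\[
(\p^\beta\chi)\Big(\frac{x-y}{d}\Big)\,\Phi_1(\mu(x-y)),\qquad \hat\Phi_1\in C_c^\infty(\Bb_1),
\]
where $\beta$ and $\Phi_1$ range over fixed finite sets. Therefore
\begin{equation}\label{tail}
|\widehat{Q\phi}|\le C\lambda^C,\qquad|\widehat{Q\phi}(\xi)|\le C\lambda^Ce^{-c(d|\xi|)^{1/2}}\quad\text{for }|\xi|\ge2\mu .
\end{equation}
Call a distribution $f$ built from $A$ \emph{small} if, for every such $Q$,
\[
|\la f,Q\phi\ra|\le C\lambda^{C}\exp(-\lambda^{1/10}),
\]
with $C$ independent of $A$, $\lambda$ and $y$. Sums, derivatives and fixed polynomial multiples of small distributions are small.

\textbf{Step 2: every $a_\alpha$ is small.} Let $m\ge2$ and let $P$ be a monomial of degree at most $2k-1$, so that $P$ is polyharmonic. Apply Lemma \ref{runge} to the patches $\Sigma_2,\dots,\Sigma_m$, with $\sigma=\exp(-\lambda^{1/10})$. We get $v_j\in\Ec(\Sigma_j)$ such that $(v_2,\dots,v_m)$ is within $\sigma$ of $(P,1,\dots,1)$ in $C^{2k}(\Bb(y,d/10))$. By \eqref{scales}, $\|v_j\|_{C^L}\le\exp(C\lambda^{1/5})$.

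Let $B=B[v_2,\dots,v_m]$. By Lemma \ref{reduce} and \eqref{data}, Lemma \ref{propagate} applies to $\exp(-C\lambda^{1/5})B$. Thus $B$ agrees near the support of $\phi$ with an operator $B'$ satisfying
\[
\|B'\|_*\le\exp(C\lambda^{1/5}),\qquad[B']\le\exp(C\lambda^{1/5}-3\mu).
\]
Split Parseval's formula at $|\xi|=2\mu$, and use \eqref{tail} and \eqref{scales}. This gives
\begin{equation}\label{bsmall}
|\la b_\alpha,Q\phi\ra|\le Ce^{C\lambda^{1/5}}\big(e^{-\mu}+e^{-c(d\mu)^{1/2}}\big)\le C\exp(-c\lambda^{2/5}).
\end{equation}
By \eqref{defB}, replacing $(v_2,\dots,v_m)$ by $(P,1,\dots,1)$ changes $\la b_\alpha,Q\phi\ra$ by at most $C\sigma\|Q\phi\|_{C^{2k}}\le C\lambda^C\sigma$. So all coefficients of $B_P$ are small.

By \eqref{eliminate}, $AP-a_0P$ is small. For $P=x^\alpha$ with $\alpha\neq0$, this distribution is $\alpha!\,a_\alpha$ plus polynomial multiples of the $a_\beta$ with $0<|\beta|<|\alpha|$. By induction, $a_\alpha$ is small for every $\alpha\ne0$. The second identity in \eqref{eliminate} then shows that $a_0$ is small.

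If $m=1$, Lemma \ref{propagate} applies directly to $B=A$, and \eqref{bsmall} gives the same conclusion.

\textbf{Step 3: proof of Theorem \ref{T2}.} Normalize $A$ in $L^1$. Since $\ve=0$, every $\lambda$ is allowed. Let $y$ be a Lebesgue point of $a_\alpha$ and let $\lambda\to\infty$. Then $\la a_\alpha,\phi\ra$ tends to $a_\alpha(y)$, and by Step 2 it tends to zero.

\textbf{Step 4: proof of Theorem \ref{T1}.} Let $\lambda=|\log\ve|$. If $d^\kappa\lambda<1$, then \eqref{interior} holds trivially at $y$. Otherwise, expand $a_\alpha$ at $y$ into a Taylor polynomial and a remainder $O(|x-y|^s)$. The Schwartz function $\Phi$ has integral one, and all its higher moments vanish. Hence, for every $N$,
\[
|\la a_\alpha,\phi\ra-a_\alpha(y)|\le C\mu^{-s}+C_N(d\mu)^{-N}.
\]
With Step 2 and \eqref{scales}, we conclude that $|a_\alpha(y)|\le C\mu^{-s}\le C(d^\kappa\lambda)^{-s}$. This is \eqref{interior}.

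For \eqref{global}, we may assume that $t=\lambda^{-1/(1+\kappa)}$ is small. By \eqref{interior}, $|A|\le Ct^s$ at all points at distance at least $t$ from $\p\O$. Let $x$ be closer to the boundary, and let $e$ be the inner unit normal at the nearest boundary point. The bound $Ct^s$ holds at the points $x+jte$, $1\le j\le\lfloor s\rfloor+1$. The finite difference of $a_\alpha$ at $x$, of order $\lfloor s\rfloor+1$ and step $te$, is also $O(t^s)$. Hence $|A(x)|\le Ct^s$.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Let $0\neq\varphi\in C_c^\infty(\O)$. For $m\ge2$, take $A=\varphi\Delta^k$. For $m=1$, take $A=\Delta^k\circ\varphi-\varphi\Delta^k$, as in \cite{SS}. This operator has order $2k-1$, and $\int(Av)v'=\int\varphi v\,\Delta^kv'=0$ for polyharmonic $v,v'$.

(ii) Let $\chi_N$ be Ehrenpreis cutoffs for $x_0$ in a small ball. If the $v_j$ are polyharmonic and bounded by $1$ in $\O$, then (F1) and \eqref{ehr} give
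\[
\Big|\int\chi_N(x)\,e^{3\I C_1Nx_1}\,v_0\cdots v_m\,dx\Big|\le Ce^{-N}.
\]
Let $A$ be multiplication by $cN^{-s}\chi_Ne^{3\I C_1Nx_1}$, with $N=\lceil|\log\ve|\rceil$. If $c$ is small enough, then $\|A\|_{C^s}\le1$ and \eqref{data} holds, while $|A(x_0)|=cN^{-s}$.
\end{proof}

\section{Application to inverse problems}\label{S4}

\subsection{Multi-linearization}
Let $v\in\Ec(\Sigma')$, and let $w\in C^{2k}(\overline\O)$ satisfy $\gamma w=0$. Green's formula has the form
\[
\int_\O v\,(-\Delta)^kw\,dx=\int_{\p\O}g\cdot(\p_\nu^jw)_{k\le j<2k}\,dS .
\]
The component of $g$ that multiplies $\p_\nu^{2k-1-i}w$ is $\pm\p_\nu^iv$ plus tangential differential operators applied to the $\p_\nu^lv$ with $l<i$. This system is triangular, so $v\mapsto g$ is a bijection from $\Ec(\Sigma')$ onto $C_c^\infty(\Sigma')^k$. We denote its inverse by $g\mapsto v_g$, and note that $\|g\|_{L^\infty}\le C\|v_g\|_{C^k}$. Taking $w=u-\wt u$, where $u$ and $\wt u$ are the two solutions with data $f$, we get
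\begin{equation}\label{identity}
\wt\Nc_g(f)-\Nc_g(f)=\int_\O v_g\,\big(F(u)-\wt F(\wt u)\big)\,dx .
\end{equation}

We use the higher order linearization method of \cite{KLU,FO,LLLS}. Suppose that $A_j=\wt A_j$ for $j<m-1$, which is automatic for $m=2$. Put $W=A_{m-1}-\wt A_{m-1}$. Let $v_1,\dots,v_m\in\Ec(\Sigma)$, and set $v=\sum t_jv_j$ and $f=\gamma v$ for small $t\in\C^m$. Then $u=v+O(|t|^2)$ in $C^{2k,1/2}$. In $C^{0,1/2}$ we have
\begin{align*}
F(u)-\wt F(u)&=\frac{v^{m-1}Wv}{(m-1)!}+O(|t|^{m+1}),\\
\wt F(u)-\wt F(\wt u)&=O\big(|t|\,\|u-\wt u\|_{C^{2k,1/2}}\big).
\end{align*}
The Schauder estimate gives $u-\wt u=O(|t|^m)$, so the second line is $O(|t|^{m+1})$. By \eqref{identity},
\begin{equation}\label{linearized}
\p_{t_1}\cdots\p_{t_m}\big(\wt\Nc_g-\Nc_g\big)(f)\Big|_{t=0}=\int_\O v_g\sum_{j=1}^m(Wv_j)\prod_{1\le i\le m,\ i\ne j}v_i\,dx .
\end{equation}

\subsection{Proof of Theorem \ref{T3}}
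(i) By Lemma \ref{runge}, we can choose $g_0,\dots,g_n\in C_c^\infty(\Sigma')^k$ so that the functions $w_j:=v_{g_j}$ are $C^1$ close to $1,x_1,\dots,x_n$ near some point. The analytic function $w_0\det(w_j,\nabla w_j)_{0\le j\le n}$ is then nonzero on a dense open set $U\subset\O$.

We show by induction on $m\geq2$ that $W=0$. The right side of \eqref{linearized} vanishes for $g=g_j$. Fix $v_3,\dots,v_m$ and regard it as a symmetric form in $v_1,v_2$. By Lemma \ref{reduce}, it is given by an operator of order at most $2k-2$. By Lemma \ref{propagate}, this operator vanishes in $\O$. Near any given point, Lemma \ref{runge} allows us to let $v_3,\dots,v_m$ tend to $1$. With $a=W1$ and $W'=W+\frac{m-2}2a$, we obtain the operator identities
\begin{equation}\label{skew}
w_jW'+(W')^t\circ w_j=0\quad\text{in }\O,\qquad j=0,\dots,n .
\end{equation}

On $U$, put $q_j=w_j/w_0$. By \eqref{skew}, $w_jW'=-(W')^t\circ (w_0q_j)=w_0W'\circ q_j$. Thus $W'$ commutes with multiplication by $q_1,\dots,q_n$, whose gradients span $\C^n$ at each point of $U$. Suppose that $W'$ has order at most $l\ge1$ on $U$, and let $p(x,\xi)$ be its symbol of degree $l$. The commutation gives $\nabla q_j\cdot\nabla_\xi p=0$ for all $j$, so $p=0$. Descending in $l$, we see that $W'$ is a multiplication operator on $U$.

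Now \eqref{skew} gives $W'=0$ on $U$, and hence on $\O$. Applying $W'$ to the constant $1$ yields $ma/2=0$, so $W=0$. All Taylor coefficients in $z$ therefore agree, which proves (i).

\smallskip
(ii) Let $g_1,\dots,g_n$ be any weights. The equations
\[
X\cdot\nabla v_{g_j}+b\,v_{g_j}=0,\qquad j=1,\dots,n,
\]
form a homogeneous linear system for the $n+1$ unknowns $(X,b)$. On a small ball where its rank is maximal, it has a smooth nonzero solution. Multiplying by a cutoff, we get a nonzero solution in $C_c^\infty(\O)$. Take $\wt F=0$ and
\[
F(u)=\operatorname{div}(u^2X)-bu^2=2uX\cdot\nabla u+(\operatorname{div}X-b)u^2 .
\]
This is a nonzero nonlinearity of the required type. Integration by parts gives $\int_\O v_{g_j}F(u)\,dx=0$ for every $u$. By \eqref{identity}, $\Nc_{g_j}=\wt\Nc_{g_j}$ for $j=1,\dots,n$.

\smallskip
(iii) By Cauchy's estimate in $t$, the left side of \eqref{linearized} is bounded by
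\[
C\ve\,\delta^{-m}\|g\|_{L^\infty}\prod_{j=1}^m\|v_j\|_{C^{2k+1}(\overline\O)} .
\]
Thus $W$ satisfies \eqref{data} with $C\ve$ in place of $\ve$, where $L=2k+1$, $S=\{1,\dots,m\}$, $\Sigma_0=\Sigma'$ and $\Sigma_1=\dots=\Sigma_m=\Sigma$. Theorem \ref{T1} gives the claim for small $\ve$. For the other values of $\ve$, it follows from the a priori bound on $W$. \qed

\end{document}
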